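\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\Q{\mathbb Q}
\newcommand\B{\mathcal B}
\newcommand\OO{\mathcal O}
\newcommand\Khr{\widetilde{Kh}}
\newcommand\sD{\mathsf D}
\newcommand\sS{\mathsf S}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[A connection for tangle invariants]{A connection for tangle invariants in the pillowcase, and Conway mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $E(-1)$ spectral sequence on the reduced rational Khovanov homology of a knot is invariant under Conway mutation. In particular, so is Ballinger's concordance homomorphism $t$ over $\Q$. We place each mutation in a one-parameter group of symmetries of the pillowcase algebra, and construct a connection along this group on the matrix factorization of a tangle. Immersed curves then show that, after gluing and reducing, the connection can be made filtered. The same construction gives an action of the Weyl algebra on the complex of a knot, and expresses the first Lee differential as a commutator with the first $E(-1)$ differential.
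\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A Conway sphere cuts a knot into two tangles. Hedden, Herald and Kirk \cite{HHK} proposed to recover the Floer homology of the knot from two immersed curves in the pillowcase, and Kotelskiy \cite{Kot} turned their curves into modules over an algebra, with a pairing theorem. Part of his motivation was to understand how the homology changes when one of the tangles is changed. The most basic such change is Conway mutation, in which one tangle is rotated by $\pi$ around one of three axes.

For Khovanov homology a bordered theory of this kind was developed in \cite{HHHK} and \cite{KWZ19}. Let us recall what is known about mutation. Khovanov homology of knots over $\mathbb F_2$ is mutation invariant, by Wehrli \cite{Weh} and Bloom \cite{Blo}. Kotelskiy, Watson and Zibrowius proved the same for the Rasmussen invariants \cite{KWZ19}, and recently for reduced Khovanov homology over any field \cite{KWZ26}. The case of unreduced rational homology remains open.

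Khovanov homology is the second page of several spectral sequences, and the curves of \cite{KWZ19} compute only this page. Our goal is to control the higher differentials as well, for the spectral sequence which is closest to the geometry of the pillowcase.

\subsection{The $E(-1)$ spectral sequence}
This spectral sequence was predicted in \cite{DGR} and constructed by Rasmussen \cite{Ras}. We use the model of Ballinger \cite{Bal}. To a knot $K$ he associates a filtered complex $C(K)$ over $\Q[x]$. The spectral sequence of $\bar C(K)=C(K)/xC(K)$ has second page $\Khr(K;\Q)$ and converges to $\Q$. Its first possible differential on $\Khr$ is $d_3$, of bidegree $(h,q)=(3,6)$. The filtration level of the surviving generator defines a concordance homomorphism $t(K)$, which bounds the nonorientable slice genus:
\begin{equation}\label{eq:gamma}
|t(K)+\sigma(K)|\le 2\gamma_4(K).
\end{equation}

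\subsection{Main results}
\begin{theorem}\label{thm:mutation}
Let $K$ and $K'$ be knots related by Conway mutation. Then the spectral sequences of $\bar C(K)$ and $\bar C(K')$ over $\Q$ are isomorphic from the second page on, with all their gradings and differentials. In particular, $t(K)=t(K')$.
\end{theorem}

The signature is also mutation invariant, and so the lower bound \eqref{eq:gamma} for $K$ holds for every mutant of $K$. On the second page Theorem~\ref{thm:mutation} is the rational case of the result of \cite{KWZ26} for knots, and we use their classification of curves in the proof.

Our main tool is a connection. For knots it takes the following form. Let $\beta\colon\Khr(K)\to\Khr(K)$ be the first Lee differential, i.e.\ the connecting map in the exact triangle formed by $Kh(K;\Q)$ and two copies of $\Khr(K;\Q)$.

\begin{theorem}\label{thm:weyl}
There is a $\Q$-linear chain map $\nabla\colon C(K)\to C(K)$ which lowers the filtration by at most two and satisfies $\nabla x-x\nabla=1$. The negative of its leading term induces an operator $e$ of bidegree $(-2,-4)$ on $\Khr(K;\Q)$, and
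\[\beta=e\,d_3-d_3\,e.\]
\end{theorem}

We do not settle the mutation problem for unreduced rational Khovanov homology. By Theorem~\ref{thm:weyl} that homology is determined by $(\Khr,d_3)$ together with $e$, and Theorem~\ref{thm:mutation} takes care only of $(\Khr,d_3)$. The remaining obstruction is described at the end of the paper.

\subsection{The underlying structures}
The complex of a four-ended tangle is a filtered matrix factorization of the polynomial $abc$. Such factorizations are mirror to curves in the pillowcase with one puncture filled in; this is exploited in \cite{KWZ26}. Mutations change the signs of two of the variables $a,b,c$. They therefore lie in a connected group of symmetries of $abc$, and we try to move a tangle invariant to its mutant by parallel transport.

A connection exists, but it lowers the filtration by two, much like the Gauss--Manin connection lowers the Hodge filtration. Its leading term is quadratic in the homotopies which slide a dot through a crossing. Operators of this form are due to Gorsky, Hogancamp and Mellit \cite{GHM}, and in Khovanov homology to Sano \cite{San1,San2}. Over $\mathbb F_2$, products of the same homotopies were used to conjugate $d_3$ in \cite{Tor}. Matrix factorizations were first applied to mutation by Jaeger \cite{Jae}.

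\subsection*{Conventions}
We work over $\Q$. Brackets are graded commutators. Tangles have four ends and no closed components, and their diagrams are connected. We write $F^p$ for the operators which raise the filtration by at least $p$. For a map $f$ between chain complexes, $d(f)$ is its commutator with the differential.

\section{Tangle invariants: setup}

\subsection{Factorizations}
We follow \cite[Sections 2, 3]{Bal}. Assign a variable to each region of a diagram, and let $\OO$ be the ring generated by the differences of these variables. An oriented edge gets the difference of the regions on its left and on its right.

Orient the four ends of a tangle inwards. Their variables $x_1,\dots,x_4$ sum to zero, and generate a subring $R\subset\OO$. The three forms $x_1+x_j$, $j=2,3,4$, correspond to the three ways of pairing the ends. Calling them $a,b,c$ in any order, and writing $x=x_1$, we have
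\[R=\Q[a,b,c],\qquad a+b+c=2x,\qquad abc=\tfrac13\textstyle\sum x_j^3.\]
We say that a tangle has \emph{connectivity} $a$ if its strands realize the pairing $a$.

The $i$-th crossing is itself a tangle, with three forms $a_i,b_i,c_i$. Let $a_i$ be its connectivity, and let $b_i$ be the connectivity of its $0$-resolution. The crossing contributes a free $\OO$-module with generators $u_0,u_1$ in filtration $0$ and $v_0,v_1$ in filtration $1$. The generators $u_0,v_1$ have one parity and $u_1,v_0$ have the other. Up to the signs of the generators, the differential $D_i$ is
\begin{equation}\label{eq:crossing}
u_0\mapsto b_iu_1+v_0,\quad u_1\mapsto a_ic_iu_0+a_iv_1,\quad v_0\mapsto-a_ib_iv_1,\quad v_1\mapsto-c_iv_0 .
\end{equation}
Changing the signs of two of $a_i,b_i,c_i$ gives an isomorphic factorization.

The tensor product of these modules over $\OO$ is denoted by $C(T)$ for a tangle, and by $C(K)$ for a knot; in the latter case $x$ is the variable of a marked edge. The differential $D=\sum D_i$ has components $d_0,d_1$ of filtration degrees $0,1$. Its square $\sum a_ib_ic_i$ equals $abc$ for a tangle and $0$ for a knot. The filtration is by the homological degree $h$. There is also an internal grading $q-3h$, which determines the parity. The overall grading shifts depend only on the signs of the crossings. We have
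\[C(T_1\cup T_2)=C(T_1)\otimes_RC(T_2).\]
We will use the following results from \cite{Bal}.
\begin{enumerate}[label=(F\arabic*)]
\item For a knot, $(H_*(C(K),d_0),d_1)$ is the Khovanov complex of the Frobenius algebra $\Q[x]$ over $\Q[x^2]$. It is free over $\Q[x]$. Its quotients by $x^2$ and by $x$ are the unreduced and the reduced Khovanov complexes. From the second page on, the spectral sequence of $\bar C(K)$ is a knot invariant.
\item A special deformation retraction for $d_0$ extends to a filtered one for $D$. The new differential $d_0+d_1+d_2+\cdots$, the inclusion $I$ and the projection $P$ are given by the finite sums of the perturbation lemma, and $PI=1$.
\item Over $R$, the factorization $(C(T),d_0)$ retracts onto a finite sum of shifts of $L_\bullet$ and $L_\circ$, the factorizations of the two crossingless tangles. Each of these has two generators and maps $f$ and $abc/f$, where $f\in\{a,b,c\}$ is its connectivity.
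\end{enumerate}
The Khovanov complex of a knot is supported in $q$-degrees of one parity. Hence on the complex in (F1), and on its quotients,
\begin{equation}\label{eq:parity}
\text{even maps change $h$ by even numbers, and odd maps by odd numbers.}
\end{equation}

\subsection{Pillowcase algebra}
By (F2) and (F3), $C(T)$ retracts onto a filtered factorization $M(T)$ of finite rank over $R$. Taking $d_1$ up to $d_0$-homotopy, we get a chain complex $X(T)$ built from $L_\bullet$ and $L_\circ$. The homotopy classes of maps between these two objects form the algebra $\B$ of \cite{KWZ19}. It is the path algebra on two vertices $\bullet,\circ$, with a loop $\sD$ at each vertex, an arrow $\sS$ in each direction between them, and relations $\sD\sS=\sS\sD=0$. The $q$-degrees of $\sS$ and $\sD$ are $-1$ and $-2$. The forms $a,b,c$ act as $\pm\sD_\bullet,\pm\sD_\circ,\pm\sS^2$ in some order, and so $ab=bc=ca=0$ in $\B$.

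The complex $X(T)$ is Bar-Natan's tangle complex in the form used in \cite{KWZ19,KWZ26}, with the variable $\mathtt G=\sS^2-\sD$ of \cite{KWZ26} equal to $2x$. For the comparison between factorizations and cobordisms see \cite[Section 3]{Bal} and \cite{KWZ26}.

If $X$ and $Y$ are complexes on the two sides of a Conway sphere, we write $X\boxtimes Y$ for the complex obtained by applying $H_*(-\otimes_R-,d_0)$ term by term. This pairing is $R$-bilinear, and $X(T_1)\boxtimes X(T_2)$ is the complex in (F1).

\subsection{Immersed curves}
The indecomposable summands of a complex over $\B$ are immersed curves. Adding twists to the tangle ends acts on complexes by bigraded autoequivalences of the homotopy category. We need the following part of the classification of curves.

\begin{theorem}[\cite{KWZ26}]\label{thm:curves}
The complex $\Cone(x\colon X(T)\to X(T))$ is homotopy equivalent to a finite direct sum of complexes, each of which is, up to twisting and shifting, of one of two types:
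\begin{itemize}
\item \emph{rational}: a complex built from $L_\bullet$ alone;
\item \emph{special}: two copies of a row with $2n\ge2$ generators $\bullet$,
\[\circ\xrightarrow{\sS}\bullet\xrightarrow{\sD}\bullet\xrightarrow{\sS^2}\bullet\xrightarrow{\sD}\cdots\xrightarrow{\sD}\bullet\xrightarrow{\sS}\circ,\]
together with an arrow $\sD$ from each $\circ$ of the top row to the corresponding $\circ$ of the bottom row. The arrows may carry invertible coefficients.
\end{itemize}
\end{theorem}

Twisting sends $L_\bullet$ to the complex $Q$ of a rational tangle. Let $y,y'$ be the variables of two ends on different strands of this tangle, and let $\Lambda=\Q[y,y']/(y^2-y'^2)$. Then multiplication gives a quasi-isomorphism
\begin{equation}\label{eq:endQ}
\Lambda\to\End(Q).
\end{equation}
Indeed, the homology of $\End(Q)$ is the homology of the double of the tangle, which is a two-component unlink.

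\subsection{Mutation}
The three rotations of a tangle permute its ends by the three double transpositions. Let $\rho_b$ be the rotation which exchanges the two ends within each pair of the pairing $b$, and define $\rho_a,\rho_c$ similarly. Then $\rho_c=\rho_a\rho_b$.

\begin{lemma}\label{lem:rotation}
$C(\rho_bT)$ is isomorphic to $C(T)$ with the action of $R$ twisted by $(a,b,c)\mapsto(-a,b,-c)$.
\end{lemma}
\begin{proof}
A rotation in the plane only relabels the diagram. A rotation around an axis in the plane reflects the diagram and switches all crossings, and so it also takes $0$-resolutions to $0$-resolutions. In this second case we negate all region variables, so that oriented edges keep their variables. In both cases the factorizations \eqref{eq:crossing} are identified, and the $x_j$ are permuted by the double transposition. It fixes $b$, and it negates $a$ and $c$ because $\sum x_j=0$.
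\end{proof}

\section{The connection}

\subsection{One crossing}
Define operators of filtration degree $-1$ at the $i$-th crossing by
\[\chi_i\colon\ v_0\mapsto a_iu_0,\ v_1\mapsto u_1;\qquad \eta^b_i\colon\ v_0\mapsto-u_1;\qquad \eta^c_i\colon\ v_1\mapsto-u_0,\]
and by zero on the other generators. The operator $\chi_i$ is odd, and the other two are even. Evaluating on the four generators in \eqref{eq:crossing}, we find
\begin{equation}\label{eq:local}
[D,\chi_i]=a_i,\qquad \frac{\partial D_i}{\partial b_i}=c_i\chi_i+[D,\eta_i^b],\qquad \frac{\partial D_i}{\partial c_i}=b_i\chi_i+[D,\eta_i^c].
\end{equation}
The $\chi_i$ anticommute and square to zero. Thus the Koszul complex of $(a_1,\dots,a_n)$ over $\OO$, with exterior generators $\chi_i$, acts on the factorization, and its differential becomes $[D,-]$.

\subsection{Tangles}
Let $T$ have $n$ crossings and connectivity $a$. Its diagram has $n+3$ regions, and so the linear forms in $\OO$ have dimension $n+2$. Setting all $a_i$ to zero identifies the edge variables along each strand. Therefore $a_1,\dots,a_n,b,c$ span the linear forms, and hence are a basis. Moreover, $a=\sum\ell_ia_i$ for some numbers $\ell_i$. Below, partial derivatives are taken with respect to this basis. Put
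\[\Xi=\sum\ell_i\chi_i,\qquad\Gamma=\sum b_ic_i\chi_i .\]
The element $bc\,\Xi-\Gamma$ is a Koszul cycle, since $abc=\sum a_ib_ic_i$. The sequence $(a_i)$ is regular, and so this cycle is the boundary of some $g=\sum_{i<j}g_{ij}\chi_i\chi_j$ with linear coefficients. Define $e=\partial_cg$. It has bidegree $(-2,-4)$ and commutes with $d_0$. Since $\partial_c$ commutes with the Koszul differential,
\[[D,e]=b\,\Xi-\partial_c\Gamma.\]
By \eqref{eq:local} and the chain rule, $\partial_cD=\partial_c\Gamma+[D,\eta]$, where $\eta=\sum(\partial_cb_i)\eta^b_i+(\partial_cc_i)\eta^c_i$. Thus
\begin{equation}\label{eq:translation}
\partial_cD=b\,\Xi+[D,\eta-e].
\end{equation}

\begin{definition}
A complex over $\B$ \emph{has type $a$} if there is a map $\Xi$ with $d(\Xi)=a$, such that both $b\,\Xi$ and $c\,\Xi$ are null-homotopic. Type $b$ is defined in the same way.
\end{definition}

\begin{lemma}\label{lem:type}
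If $T$ has connectivity $a$, then $d(\Xi)=a$ and $d(e)=b\,\Xi$ on $X(T)$. The complex $X(T)$ has type $a$, and so does every homotopy summand of the cone of $x$ on it.
\end{lemma}
\begin{proof}
We have $[D,\Xi]=a$. The part of \eqref{eq:translation} of filtration degree $-1$ reads $[d_1,e]=b\,\Xi+[d_0,\eta]$. Exchanging $b$ and $c$ gives a null-homotopy of $c\,\Xi$. All these maps are $R$-linear, and so they extend to the cone. Finally, suppose $i$ and $p$ exhibit a homotopy summand, with $pi=1+d(k)$. Then $p\,\Xi\,i-ak$ has the required properties, because $ab=ac=0$.
\end{proof}

\begin{proposition}\label{prop:connection}
Let $T$ have connectivity $a$, and let $V=c\,\partial_c-a\,\partial_a$, a derivation of $R$. There is an operator $\nabla_V\in F^{-2}$ on $C(T)$ of internal degree zero, with leading term $-ce$, such that
\[[D,\nabla_V]=0,\qquad[\nabla_V,r]=V(r)\quad\text{for all }r\in R.\]
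\end{proposition}
\begin{proof}
Extend $V$ to $\OO$ as $c\,\partial_c-\sum a_j\partial_{a_j}$, and let it act on $C(T)$ coefficientwise. Differentiating $D^2=abc$ gives $[D,\partial_{a_j}D]=\ell_jbc$. Hence
\[a_j\,\partial_{a_j}D=\ell_jbc\,\chi_j+[D,\chi_j\,\partial_{a_j}D].\]
Sum this over $j$, and subtract the result from $c$ times \eqref{eq:translation}. The terms $bc\,\Xi$ cancel, and we get
\[[V,D]=[D,-ce+N],\qquad N=c\eta-\sum\chi_j\,\partial_{a_j}D\in F^{-1}.\]
Thus $\nabla_V=V-ce+N$ works.
\end{proof}

\subsection{Knots}
\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
A knot diagram has $n+2$ regions, and now $a_1,\dots,a_n,x$ is a basis of the linear forms. The element $-\Gamma$ is the Koszul boundary of some $g$. Put $e=\partial_xg$, and define $\eta$ using $\partial_x$. As in \eqref{eq:translation}, we get $\partial_xD=[D,\eta-e]$. Thus $\nabla=\partial_x+\eta-e$ is a chain map, and $[\nabla,x]=1$.

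By (F1) and (F2), $C(K)$ retracts over $\Q[x]$ onto $H_*(C(K),d_0)$. By \eqref{eq:parity} the differential there is $d_1+d_3+\cdots$. The operator $P\nabla I$ still has commutator $1$ with $x$. So in a homogeneous basis it equals $\partial_x-e+e_0+e_2+\cdots$, where $e_j$ is $\Q[x]$-linear of filtration degree $j$. In filtration degree one, the chain map equation reads
\[\partial_xd_1=[e,d_3]+[d_1,e_0].\]
Set $x=0$ and pass to $d_1$-homology. The left side becomes $\beta$.
\end{proof}

\begin{example}
For the right-handed trefoil, $\Khr$ has generators in bidegrees $(0,2)$, $(2,6)$, $(3,8)$, and $\beta$ maps the second one to the third. By the theorem, it factors through the first one as $-d_3e$. In particular $e\ne0$, and the connection is not filtered.
\end{example}

The total homology of $C(K)$ is $\Q[x]$. Let $T_n(K)$ be the highest filtration level of a cycle representing $x^n$. Ballinger proves that $T_{n-1}\le T_n$. The connection gives a bound in the other direction.

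\begin{corollary}
Over $\Q$ we have $T_{n-1}(K)\ge T_n(K)-2$ for all $n\ge1$.
\end{corollary}
\begin{proof}
The class $\nabla(1)$ vanishes for degree reasons, and so $\nabla(x^n)=nx^{n-1}$ in homology.
\end{proof}

\section{Pairing the leading term with a curve}

Here we show that $ce$ becomes null-homotopic after gluing and reducing. Let $Y$ be a complex of type $b$. Choose homogeneous maps $\xi,e',e''$ on $Y$ with
\begin{equation}\label{eq:Y}
d(\xi)=b,\qquad d(e')=a\,\xi,\qquad d(e'')=c\,\xi.
\end{equation}
Then $\kappa=ce'-ae''$ is a chain map of bidegree $(-2,-6)$. We first show that $\kappa$ can be taken null-homotopic for both types of curves in Theorem~\ref{thm:curves}.

\subsection{Special curves}
\begin{lemma}\label{lem:special}
If $Y$ is special, then every chain map $Y\to Y$ of bidegree $(-2,-6)$ is null-homotopic.
\end{lemma}
\begin{proof}
Twisting is an equivalence, and so we may take $Y$ as described in Theorem~\ref{thm:curves}. Denote the generators of a row by $w_0,\dots,w_{2n+1}$. In both rows the grading $\delta=q/2-h$ equals $0$ on $w_0$, equals $-\frac12$ on each $\bullet$, and equals $-1$ on $w_{2n+1}$. Our map has $\delta$-degree $-1$.

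First consider a chain map $f$ of $\delta$-degree $-1$ from one row to another, with components $f_i\colon w_i\to w_{i-k}$ for some $k\ge1$. The gradings allow only the following labels:
\[\bullet\to\bullet:\ \sD,\ \sS^2;\qquad \bullet\to w_0\ \text{ and }\ w_{2n+1}\to\bullet:\ \sS^3;\qquad w_{2n+1}\to w_0:\ \sD^2,\ \sS^4.\]
Let $f_i$ be the first nonzero component. Its composition with the arrow entering $w_i$ vanishes. Suppose $w_i$ is a $\bullet$. If the entering arrow is a power of $\sS$, then $f_i$ is a multiple of $\sD$, which is the arrow leaving $w_i$. If the entering arrow is $\sD$, then $f_i$ is a multiple of $\sS^2$ or $\sS^3$, and the arrow leaving $w_i$ is $\sS$ or $\sS^2$. In both cases $f_i$ factors through the leaving arrow. So a homotopy defined on $w_{i+1}$ removes $f_i$, at the cost of changing $f_{i+1}$. Repeating this, we are left with $f_{2n+1}$ alone. It must annihilate $\sS$, and so it is a multiple of $\sD^2\colon w_{2n+1}\to w_0$. In particular it is zero unless $k=2n+1$.

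Now filter $\End(Y)$ in three steps: maps from the bottom row to the top row, maps from each row to itself, and maps from the top row to the bottom row. The last step is a subcomplex. For maps of homological degree $-2$ the three steps have $k=1,2,3$. By the previous paragraph our map is null-homotopic, except that for $n=1$ we may be left with a multiple of $\sD^2$ from the top $w_3$ to the bottom $w_0$. This is the boundary of a multiple of $\sD$ from the top $w_3$ to the top $w_0$.
\end{proof}

\subsection{Rational curves}
\begin{lemma}\label{lem:rational}
If $Y$ is rational and has type $b$, then, after replacing $Y$ by a homotopy equivalent complex, the maps \eqref{eq:Y} can be chosen so that $\kappa$ is null-homotopic.
\end{lemma}
\begin{proof}
The complex $Y$ is an iterated cone of shifts of the complex $Q$ of one rational tangle. By \eqref{eq:endQ} we may assume that $Y=Q\otimes_\Lambda N$, where $N\neq0$ is a finite minimal complex of graded free $\Lambda$-modules. The map $\End_\Lambda(N)\to\End(Y)$ is then a $\Lambda$-linear quasi-isomorphism.

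We claim that the rational tangle has connectivity $b$. Suppose not, and write $b=x_1+x_j$. The ends $1$ and $j$ then lie on different strands. So we may take $\Lambda=\Q[b,a']/(ba')$, where $a'=x_1-x_j=a+c$. Since $Y$ has type $b$, there are $\Lambda$-linear maps $\xi,f$ on $N$ with $d(\xi)=b$ and $d(f)=a'\xi$. Let $\xi_0,f_0$ be their constant terms, and let $bB+a'A$ be the linear term of the differential of $N$. Comparing linear terms, we get
\[B\xi_0+\xi_0B=1,\qquad Af_0-f_0A=\xi_0,\qquad Bf_0=f_0B.\]
Substituting the second equation into the first, and using the third, gives
\[1=(AB+BA)f_0-f_0(AB+BA).\]
This is impossible over $\Q$, as the right side has trace zero.

Thus $b=d(\xi)$ on $Q$. By \eqref{eq:endQ}, $\End(Q)$ has no homology in negative degrees. Hence $e'$ and $e''$ exist on $Q$, and $\kappa$ is null-homotopic on $Q$. All these maps are $R$-linear, and so they extend to $Q\otimes_\Lambda N$.
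\end{proof}

\subsection{The vanishing result}
\begin{proposition}\label{prop:vanishing}
Let $\Bbbk$ be a commutative $\Q$-algebra, and let $X$ be a complex over $\B\otimes\Bbbk$ with maps $\Xi,e$ such that $d(\Xi)=a$ and $d(e)=b\,\Xi$. Let $T_2$ be a tangle of connectivity $b$. Then $ce$ is $\Bbbk$-linearly null-homotopic on
\[X\boxtimes\Cone(x\colon X(T_2)\to X(T_2)).\]
\end{proposition}
\begin{proof}
Note that $ce$ is a chain map on $X$, since $bc=0$. So it is enough to treat $X\boxtimes Y$ for each summand $Y$ in Theorem~\ref{thm:curves}. By Lemma~\ref{lem:type}, $Y$ has type $b$. By Lemmas~\ref{lem:special} and~\ref{lem:rational}, we may choose \eqref{eq:Y} with $\kappa$ null-homotopic. On $X\boxtimes Y$ put
\[\tilde e=e-e'+\Xi\,\xi.\]
This is a chain map, because $d(\tilde e)=b\,\Xi-a\xi+a\xi-b\,\Xi=0$. Since $d(\Xi\,e'')=ae''-c\,\Xi\,\xi$, we have
\[ce=c\,\tilde e+\kappa+d(\Xi\,e'').\]
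Finally, $a$ is null-homotopic on $X$, while $b$ and $x$ are null-homotopic on $Y$. So $c=2x-a-b$ is null-homotopic on $X\boxtimes Y$, and therefore so is $c\,\tilde e$.
\end{proof}

\section{Mutation invariance}

\begin{proof}[Proof of Theorem~\ref{thm:mutation}]
Let $K=T_1\cup T_2$. Since $K$ is a knot, the tangles have no closed components, and their connectivities are different. Call them $a$ and $b$ respectively.

It is enough to treat $K'=\rho_bT_1\cup T_2$. Indeed, exchanging the roles of the tangles then covers $T_1\cup\rho_aT_2$, which is isotopic to $\rho_aT_1\cup T_2$. Rotations do not change connectivity, and so $\rho_c=\rho_a\rho_b$ follows. Mutation of a knot preserves the signs of the crossings, so that the grading shifts agree.

We proceed in three steps:
\begin{enumerate}[label=(\arabic*)]
\item We join $\bar C(K)$ to $\bar C(K')$ by a family of finite-dimensional complexes with a connection.
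\item We make the connection filtered.
\item We integrate it.
\end{enumerate}

\textbf{(1)} Let $M_i=M(T_i)$ and $\Bbbk=\Q[\lambda^{\pm1}]$. Consider the action $(a,b,c)\mapsto(\lambda^{-1}a,b,\lambda c)$ on $R\otimes\Bbbk$, which is generated by $V$. In each of $L_\bullet,L_\circ$ the two maps have opposite weights. So we may assign integer weights to the generators of $M_1$, and lift the action to semilinear automorphisms $s_\lambda$ of $M_1\otimes\Bbbk$ which commute with $d_0$. We denote their infinitesimal generator by $V$ as well.

Transfer $\nabla_V$ from Proposition~\ref{prop:connection} to $M_1$. The operator $P\nabla_VI$ still has commutator $V(r)$ with each $r\in R$. Hence it equals $V+G$, where $G\in F^{-2}$ is $R$-linear, and its leading term represents $-ce$. If $D'$ is the differential of $M_1$, then $[V,D']=[D',G]$. Conjugating $D'$ and $G$ by $s_\lambda$, we get $R\otimes\Bbbk$-linear operators with
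\[\lambda\,\partial_\lambda D'_\lambda=[D'_\lambda,G_\lambda].\]
The component $d_0$ of $D'_\lambda$ does not depend on $\lambda$. By Lemma~\ref{lem:rotation}, $(M_1,D'_{-1})$ is a model for $\rho_bT_1$.

Now tensor with $M_2$ over $R$, and quotient by $x$. We obtain a filtered complex over $\Bbbk$, on which $\lambda\partial_\lambda+G_\lambda$ is a chain map. By (F1), its $d_0$-homology is $E\otimes\Bbbk$, where $E$ is the finite-dimensional reduced Khovanov chain group. Choose a retraction onto this homology which is independent of $\lambda$, and apply (F2) over $\Bbbk$. We get a differential $\Delta_\lambda=d_1(\lambda)+d_3(\lambda)+\cdots$ on $E\otimes\Bbbk$. Transferring the chain map, we get a $\Bbbk$-linear operator $\Theta_\lambda\in F^{-2}$ of internal degree zero such that
\begin{equation}\label{eq:lax}
\lambda\,\partial_\lambda\Delta_\lambda=[\Delta_\lambda,\Theta_\lambda].
\end{equation}
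The complexes $(E,\Delta_1)$ and $(E,\Delta_{-1})$ are filtered deformation retracts of $\bar C(K)$ and $\bar C(K')$.

\textbf{(2)} Let $X$ be the complex over $\B\otimes\Bbbk$ obtained from $X(T_1)$ by conjugating with $s_\lambda$. By Lemma~\ref{lem:type}, the maps $\Xi_\lambda=\lambda s_\lambda\Xi s_\lambda^{-1}$ and $e_\lambda=\lambda s_\lambda es_\lambda^{-1}$ satisfy $d(\Xi_\lambda)=a$ and $d(e_\lambda)=b\,\Xi_\lambda$. The complex $(E\otimes\Bbbk,d_1(\lambda))$ is the quotient of $X\boxtimes X(T_2)$ by $x$, and the leading term of $\Theta_\lambda$ is $-ce_\lambda$.

Since $X\boxtimes X(T_2)$ is free over $\Bbbk[x]$, the projection from the cone of $x$ to this quotient is a $\Bbbk$-linear homotopy equivalence. It commutes with $ce_\lambda$. So, by Proposition~\ref{prop:vanishing}, the leading term of $\Theta_\lambda$ equals $[d_1(\lambda),H_\lambda]$ for a homogeneous $\Bbbk$-linear map $H_\lambda$ of filtration degree $-3$. Replace $\Theta_\lambda$ by $\Theta_\lambda-[\Delta_\lambda,H_\lambda]$. Equation \eqref{eq:lax} still holds, and now $\Theta_\lambda\in F^{-1}$. This operator is even, and so by \eqref{eq:parity} it lies in $F^0$.

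\textbf{(3)} Extend scalars to $\mathbb C$. Along a path from $1$ to $-1$ in $\mathbb C^*$, solve the linear differential equation
\[\lambda\,\partial_\lambda U_\lambda=-\Theta_\lambda U_\lambda,\qquad U_1=1.\]
The solution is invertible, and it preserves the filtration and the internal grading because $\Theta_\lambda$ does. By \eqref{eq:lax}, $U_\lambda^{-1}\Delta_\lambda U_\lambda$ is constant. Thus $(E,\Delta_1)\cong(E,\Delta_{-1})$ over $\mathbb C$.

The filtered, grading-preserving chain maps between these two complexes form a vector space defined over $\Q$. We have shown that the determinant is a nonzero polynomial on it, and so there is an invertible such map over $\Q$. Its inverse is filtered, since $E$ is finite-dimensional. Hence $\bar C(K)$ and $\bar C(K')$ are filtered homotopy equivalent for the chosen diagrams, and the theorem follows from (F1).
\end{proof}

\begin{remark}
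Steps (1) and (3) work without change for $C(K)/x^2C(K)$, whose second page is the unreduced homology $Kh(K;\Q)$. So the mutation problem for $Kh(K;\Q)$ would be solved if $ce_\lambda$ were null-homotopic modulo $x^2$. Our proof of Proposition~\ref{prop:vanishing} does not give this, because Theorem~\ref{thm:curves} describes the cone of $x$ and not the cone of $x^2$. We do not know whether the stronger vanishing is true.
\end{remark}

\begin{thebibliography}{KWZ26}
\bibitem[Bal]{Bal} W.~Ballinger, \emph{Concordance invariants from the $E(-1)$ spectral sequence on Khovanov homology}, arXiv:2004.10807.
\bibitem[Blo]{Blo} J.~Bloom, \emph{Odd Khovanov homology is mutation invariant}, Math. Res. Lett. 17 (2010).
\bibitem[DGR]{DGR} N.~Dunfield, S.~Gukov, J.~Rasmussen, \emph{The superpolynomial for knot homologies}, Experiment. Math. 15 (2006).
\bibitem[GHM]{GHM} E.~Gorsky, M.~Hogancamp, A.~Mellit, \emph{Tautological classes and symmetry in Khovanov--Rozansky homology}, Duke Math. J. 173 (2024).
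\bibitem[HHHK]{HHHK} M.~Hedden, C.~Herald, M.~Hogancamp, P.~Kirk, \emph{The Fukaya category of the pillowcase, traceless character varieties, and Khovanov cohomology}, Trans. Amer. Math. Soc. 373 (2020).
\bibitem[HHK]{HHK} M.~Hedden, C.~Herald, P.~Kirk, \emph{The pillowcase and traceless representations of knot groups II: a Lagrangian--Floer theory in the pillowcase}, J. Symplectic Geom. 16 (2018).
\bibitem[Jae]{Jae} T.~Jaeger, \emph{Khovanov--Rozansky homology and Conway mutation}, preprint, 2011.
\bibitem[Kot]{Kot} A.~Kotelskiy, \emph{Bordered theory for pillowcase homology}, arXiv:1707.07481.
\bibitem[KWZ19]{KWZ19} A.~Kotelskiy, L.~Watson, C.~Zibrowius, \emph{Immersed curves in Khovanov homology}, arXiv:1910.14584.
\bibitem[KWZ26]{KWZ26} A.~Kotelskiy, L.~Watson, C.~Zibrowius, \emph{On mutation invariance in Khovanov homology}, arXiv:2602.23442.
\bibitem[Ras]{Ras} J.~Rasmussen, \emph{Some differentials on Khovanov--Rozansky homology}, Geom. Topol. 19 (2015).
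\bibitem[San1]{San1} T.~Sano, \emph{A $y$-ification of Khovanov homology}, preprint, 2026.
\bibitem[San2]{San2} T.~Sano, \emph{$y$-ified Khovanov homology, Koszul duality, and knot concordance}, arXiv:2612.02249.
\bibitem[Tor]{Tor} \emph{Khovanov torsion detects the unknot}, arXiv:2612.46750.
\bibitem[Weh]{Weh} S.~Wehrli, \emph{Mutation invariance of Khovanov homology over $\mathbb F_2$}, Quantum Topol. 1 (2010).
\end{thebibliography}

\end{document}
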